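\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\set}[2]{\{\, #1 \mid #2 \,\}}
\newcommand{\cell}[2]{\langle #1,#2\rangle}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\In}{\mathit{In}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the equation $X+X=C$ over sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The equation $X+X=C$ is studied, in which $X$ is an unknown set of integers,
addition is elementwise, and the constant is ultimately periodic.
Je\.z and Okhotin proved that systems of equations over sets of integers
can encode every hyper-arithmetical set in a unique solution.
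Here this one equation is shown to be enough.
There are a fixed number $p$ and a fixed set $C$,
differing from a periodic set in finitely many elements,
such that the hyper-arithmetical sets are exactly the sets $\set{n}{pn\in X}$,
where $X$ is the unique solution of $X+X=C\cup\{m\}$ for some integer $m$.
Given $m$, it is $\Sigma^1_1$-complete to decide whether this equation has a solution,
and $\Pi^1_1$-complete to decide whether it has exactly one.
The same holds for sums of any number $k\ge2$ of copies of $X$.
\end{abstract}

\section{Introduction}

Equations over sets of numbers combine unknown sets and constant sets
by operations such as union and addition, $S+T=\set{m+n}{m\in S,\ n\in T}$.
Over the natural numbers, they are the language equations with a one-letter alphabet.
Their study began in earnest with Je\.z's conjunctive grammar for the powers of four \cite{Jez}.
Later, Je\.z and Okhotin \cite{JO14} showed that systems with union and addition
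define precisely the recursive sets by their unique solutions.

Negative numbers raise the expressive power considerably.
For systems over sets of integers with union, addition and ultimately periodic constants,
Je\.z and Okhotin \cite{JO10,JO12} proved
that the components of unique solutions are the \emph{hyper-arithmetical} sets.
They also showed that union can be dispensed with,
if a set is allowed to be represented inside one residue class modulo 16 \cite{JO10,JO16}.
These systems have many unknowns and many equations,
and they depend on the set being represented.

It is natural to ask how small a universal system can be.
The smallest ones in the earlier work have one unknown and two equations.
Lehtinen and Okhotin \cite{LO10} obtained computational universality over the natural numbers
with the pair $X+X+C=X+X+D$, $X+E=F$.
Lehtinen \cite{Lehtinen} encoded all hyper-arithmetical sets
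in the pair $X+A=B$, $(X+X)+C=(X-X)+D$, over the natural numbers with subtraction.
In both cases one of the equations has the unknown on both sides.
This is no accident: over the natural numbers,
an equation such as $X+X=C$ can define only ultimately periodic sets,
by an argument going back to Conway \cite{Conway}.

This paper shows that over the integers the equation
\[
   X+X=C
\]
already has the full power of arbitrary systems.
Every hyper-arithmetical set is of the form $\set{n}{pn\in X}$,
where $X$ is the unique solution of such an equation (Theorem~\ref{thm:main}).
The modulus $p$ is the same for all sets, and so is the constant, apart from a single element.
Thus one unknown, one equation and one addition suffice, and none of these numbers can be lowered.
The one price paid is that $p$ is much larger than 16.
It follows that recognizing the sumsets $X+X$ among the ultimately periodic sets
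is $\Sigma^1_1$-complete.
Testing uniqueness of a solution turns out to be $\Pi^1_1$-complete,
both for this equation and for general systems;
the latter question was left open in \cite{JO10}.

The main difficulty is that a constant right-hand side
gives no direct way to say that a sum of two unknowns is \emph{contained} in a third one.
Section~\ref{sec:covering} introduces \emph{covering systems}, which use no conditions of that kind.
Section~\ref{sec:computations} shows that they nevertheless define every $\Pi^0_2$ relation on sets.
In Section~\ref{sec:single}, a covering system is packed into one equation.
Section~\ref{sec:HA} derives the main theorem and shows that several simpler equations are too weak.
Decision problems are treated in Section~\ref{sec:decision}.

Several ingredients come from earlier work.
Storing many sets in the residue classes of one set is the technique of \cite{JO10,JO16,LO10}.
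Lemma~\ref{lem:powers} adapts the grammar of Je\.z \cite{Jez}.
Computations that visit a state infinitely often
are a standard source of high undecidability, see Harel \cite{Harel}.
The work closest to Section~\ref{sec:single} is that of
Abboud, Fischer, Safier and Wallheimer \cite{AFSW},
who proved that recognizing \emph{finite} sumsets is NP-complete.
Their proof also passes through two-sided bounds on a set and on its sumset.
It also fixes a skeleton by one distant element, and masks unwanted sums by generic pairs.
Lemmas~\ref{lem:one}--\ref{lem:single} are periodic counterparts of these devices,
arranged to work for any number of summands and to preserve the number of solutions.

\section{Covering systems and their basic expressive power}\label{sec:covering}

All sets consist of integers, $\N=\{0,1,2,\ldots\}$, and $[a,b)$ is an interval of integers.
Let $\overline{S}=\Z\setminus S$, $-S=\set{-n}{n\in S}$ and $S+c=S+\{c\}$.
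The sum of $k$ copies of a set $S$ is denoted by $kS$.
For $p\ge1$ and $i\in\Z$, let
\[
  \tau^p_i(S)=\set{pn+i}{n\in S},
  \qquad\text{so that}\qquad
  \tau^p_i(S)+\tau^p_j(T)=\tau^p_{i+j}(S+T).
\]
The set $\set{n}{pn+i\in X}$ is the \emph{track $i$ of $X$ modulo $p$}.

A set $S$ is \emph{periodic} if $S+p=S$ for some $p\ge1$.
It is \emph{ultimately periodic} if, for some $p\ge1$,
the equivalence $n\in S\Leftrightarrow n+p\in S$ holds for all but finitely many $n$.
Call a set \emph{nearly periodic} if it differs from a periodic set in finitely many elements.
Nearly periodic sets are ultimately periodic,
and they are closed under Boolean operations and under the maps $\tau^p_i$.

A \emph{covering system} in unknowns $X_1,\ldots,X_m\subseteq\Z$
is a finite list of conditions of the following types:
\begin{enumerate}
\item[(a)] $X_i=\{c\}$, where $c\in\Z$;
\item[(b)] $0\notin X_i+X_j$;
\item[(c)] $(X_i+X_j)\cup X_{l_1}\cup\ldots\cup X_{l_d}=\Z$, where $d\ge0$.
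\end{enumerate}
A relation on sets is \emph{definable} if there is a covering system
whose solutions are mapped \emph{bijectively} onto this relation
by forgetting some auxiliary unknowns.
An operation is definable if its graph is, and a set $S$ is definable if the relation $X=S$ is.

A conjunction of definable relations is definable.
An argument that is determined by the other arguments may be declared auxiliary.
Hence definable operations and sets may be substituted
into definable relations and operations. This will be done without further mention.

\begin{lemma}[Basic operations]\label{lem:basic}
The following are definable:
the Boolean operations, the operations $-X$ and $X+c$;
the sets $\Z$ and $\N$ and all finite sets;
the relations $X=Y$, $X\subseteq Y$ and $X\subseteq Y+Y'$;
and the property of being an infinite subset of $\N$.
\end{lemma}

\begin{proof}
Consider the system
\begin{equation}\label{eq:mirror}
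\begin{aligned}
 O&=\{0\}, &\qquad (X+O)\cup X'&=\Z, &\qquad 0&\notin X+Y',\\
 O'&=\{0\}, & (Y+O')\cup Y'&=\Z, & 0&\notin X'+Y.
\end{aligned}
\end{equation}
In any solution,
\[
 n\in X\ \Rightarrow\ -n\notin Y'\ \Rightarrow\ -n\in Y\ \Rightarrow\ n\notin X'\ \Rightarrow\ n\in X.
\]
So $X'=\overline{X}$, $Y=-X$ and $Y'=\overline{-X}$.
Conversely, these values satisfy \eqref{eq:mirror} for every $X$.
This defines complementation and $-X$.

With $\{0\}$ as a summand, a condition of type (c) says that a union of given sets is $\Z$.
Since complements are available, the conjunctive normal form
expresses any Boolean condition imposed on the memberships of every single number.
This gives the Boolean operations, $\emptyset$, $\Z$, equality and inclusion,
and, together with (a), all finite sets.

The inclusion $X\subseteq Y+Y'$ is the condition $(Y+Y')\cup\overline{X}=\Z$.
The equality $Y=X+c$ is the conjunction of $Y\subseteq X+\{c\}$ and $X\subseteq Y+\{-c\}$.
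The set $\N$ is the only $X$ with $0\in X$, $-1\notin X$ and $X+1\subseteq X$.
Finally, a set $X\subseteq\N$ is infinite if and only if $\Z\subseteq X+(-\N)$.
\end{proof}

The lemma does not provide the operation $Y+Y'$, but only inclusions \emph{into} a sum.
The next section uses sums of two non-singleton sets in this way only.

Call a covering system \emph{separated} if
no unknown occurs twice in one condition,
two different conditions share at most one unknown,
and no unknown occurs in two conditions of type (a).

\begin{lemma}[Separating the conditions]\label{lem:separated}
Every definable relation is defined by a separated system,
in which the arguments of the relation occur in no condition of type (a).
\end{lemma}

\begin{proof}
Replace each occurrence of an unknown $X$ in each condition by its own new unknown $X^*$.
For each such occurrence, take one more new unknown $Y$,
and impose $Y=-X$ and $X^*=-Y$ by two copies of \eqref{eq:mirror} with new auxiliary unknowns.
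All new unknowns are determined by the old ones, and $X^*=X$.
The system \eqref{eq:mirror} is separated, and its conditions of type (a) concern only $O$ and $O'$.
Each copy of it shares at most one unknown with any other copy,
and at most one with any rewritten condition.
The rewritten conditions share no unknowns with each other.
\end{proof}

\section{Representing infinite computations}\label{sec:computations}

The plan is to lay out the computation of a Turing machine along the number line,
one configuration after another, in rows of exponentially growing length.
The first step is to define the endpoints of the rows.

\begin{lemma}[Powers of two]\label{lem:powers}
For $i\in\{0,1\}$, the sets
$P_i=\set{2^t}{t\ge0,\ t\equiv i \bmod 2}$ and
$Q_i=\set{3\cdot2^t}{t\ge0,\ t\equiv i\bmod 2}$ are definable.
\end{lemma}

\begin{proof}
Require $U_0,U_1,V_0,V_1$ to be infinite sets of positive integers such that, for $i=0,1$,
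\begin{align*}
 2^i&\in U_i, & U_i\setminus\{2^i\}&\subseteq (U_{1-i}+U_{1-i})\cap(U_i+V_i),\\
 3\cdot2^i&\in V_i, & V_i\setminus\{3\cdot 2^i\}&\subseteq (V_{1-i}+V_{1-i})\cap(U_0+U_1).
\end{align*}
These conditions are definable by Lemma~\ref{lem:basic}.
They hold for $U_i=P_i$ and $V_i=Q_i$, because
$2^t=2^{t-1}+2^{t-1}=2^{t-2}+3\cdot2^{t-2}$ and
$3\cdot2^t=3\cdot2^{t-1}+3\cdot2^{t-1}=2^t+2^{t+1}$.

For any solution, induction on $n$ shows that $n\in U_i$ implies $n\in P_i$,
and that $n\in V_i$ implies $n\in Q_i$.
This is clear for the initial elements $2^i$ and $3\cdot2^i$.
Any other element $n$ is a sum of two powers of two, by the induction hypothesis,
and so it has at most two ones in binary notation.
If $n\in U_i$, then also $n=2^t+3\cdot2^s$ with $s\equiv t\equiv i \pmod 2$.
For $s\ne t$ this number has three ones, so $n=2^{t+2}\in P_i$.
If $n\in V_i$, then $n=3\cdot2^t+3\cdot2^s$ with $s\equiv t\equiv1-i \pmod 2$.
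For $s\ne t$ this number has four ones, so $n=3\cdot2^{t+1}\in Q_i$.

The only representation of $2^t$ as a sum of two powers of two is $2^{t-1}+2^{t-1}$.
Hence, for $t\ge2$, if $U_0\cup U_1$ contains $2^t$, then it contains $2^{t-1}$.
Being infinite, it contains all powers of two, and so $U_i=P_i$.
In the same way, $V_i=Q_i$.
\end{proof}

For $i\in\{0,1\}$ and $a,b\in\{1,2,3,4,6,8,12\}$ with $a<b$, let
\[
 \Lambda_i(a)=\set{a\cdot4^t}{t\ge0,\ t\equiv i\bmod2},\qquad
 \Lambda_i(a,b)=\bigcup_{t\ge0,\ t\equiv i\bmod2}[a\cdot4^t,\ b\cdot4^t).
\]

\begin{lemma}[Intervals]\label{lem:intervals}
All these sets are definable.
\end{lemma}

\begin{proof}
The set $M=(P_0\cup P_1\cup Q_0\cup Q_1)\setminus\{1\}=\{2,3,4,6,8,12,\ldots\}$ is definable.
Its elements $m_0<m_1<\ldots$ satisfy $m_{l+8}=16m_l$.
Consider unknowns $J_0,\ldots,J_7\subseteq\N$, indexed modulo 8, and the equations
\[
 J_j=\big((J_j+1)\setminus M\big)\cup\big((J_{j-1}+1)\cap M\big)\cup O_j,
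\]
where $O_0=\{2\}$ and $O_j=\emptyset$ for $j\neq 0$.
They determine the membership of $n$ from that of $n-1$,
and their unique solution is $J_j=\bigcup_{l\equiv j\bmod8}[m_l,m_{l+1})$.
Up to finitely many elements, each $\Lambda_i(a)$ is one of the sets $J_j\cap M$,
and each $\Lambda_i(a,b)$ is a union of some of the sets $J_j$.
\end{proof}

For $t\ge0$ and $0\le x<4^{t+1}$, the tape square $x$ at time $t$ is represented by the \emph{cell}
\[
   \cell{x}{t}=2\cdot4^t+x .
\]
Row $t$ is thus the interval $[2\cdot4^t,6\cdot4^t)$, and consecutive rows are separated by gaps.
The set $G=\Lambda_0(2,6)\cup\Lambda_1(2,6)$ of all cells is definable.
Information has to be moved from each row to the next one,
and from each position $x\ge 1$ to the first row that has a cell for it:
\begin{align*}
 \Up(X)&=\set{\cell{x}{t+1}}{\cell{x}{t}\in X\cap G},\\
 \In(X)&=\set{\cell{x}{t}}{x\in X,\ 4^t\le x<4^{t+1}}.
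\end{align*}

\begin{lemma}[Moving information]\label{lem:moving}
The operations $\Up$ and $\In$ are definable.
\end{lemma}

\begin{proof}
Fix $i\in\{0,1\}$, and let $s,t\ge 0$ range over numbers of parity $i$.
Consider two choices of sets $D,R$ and of a number $c$:
\begin{enumerate}
\item $D=\Lambda_i(2,6)$, \ $R=\Lambda_i(8,12)$, \ $c=6$;
\item $D=\Lambda_i(1,4)$, \ $R=\Up(\Lambda_i(3,6))=\bigcup_t[9\cdot4^t,12\cdot4^t)$, \ $c=8$.
\end{enumerate}
In both cases, adding $c\cdot4^t$ to the interval of $D$ with index $t$ gives a bijection $h\colon D\to R$.

Let $n\in R$, say $n\in[8\cdot4^t,12\cdot4^t)$, and suppose that $n=y+c\cdot4^s$ with $y\in D$.
If $s\ge t+2$, then $y<0$.
If $s\le t-2$, then $y\in[7\cdot4^t,12\cdot4^t)$,
whereas $D$ has no elements in $[6\cdot4^t,16\cdot4^t)$.
So $s=t$ and $y=h^{-1}(n)$.
It follows that $Y=h(X\cap D)$ if and only if
\[
  Y\subseteq R,\qquad
  Y\subseteq(X\cap D)+\Lambda_i(c),\qquad
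  R\setminus Y\subseteq(D\setminus X)+\Lambda_i(c).
\]
Hence $X\mapsto h(X\cap D)$ is definable whenever $R$ is.

The first choice, united over $i=0,1$, defines $\Up$.
The set $R$ in the second choice is then definable as well,
and the second choice, united over $i=0,1$, defines the composition $X\mapsto\Up(\In(X))$.
Finally, $\In(X)$ is the only set $Y\subseteq G$ with $\Up(Y)=\Up(\In(X))$.
\end{proof}

A relation on sets $S_1,\ldots,S_r$ is $\Pi^0_2$ if it has the form
$\forall u\,\exists v\ \varphi(u,v,S_1,\ldots,S_r)$,
where $u,v\in\N$, and $\varphi$ is decided by an always halting machine with oracles $S_1,\ldots,S_r$.

\begin{theorem}\label{thm:pi2}
Every $\Pi^0_2$ relation on sets of integers is definable by a covering system.
\end{theorem}

\begin{proof}
Write $(S_1,\ldots,S_r)$ as an infinite word $\alpha_1\alpha_2\ldots$ over $\Sigma=\{0,1\}^{2r}$,
where $\alpha_x$ records, for each $j$, whether $x\in S_j$ and whether $1-x\in S_j$.
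By Lemma~\ref{lem:basic}, the sets $I_a=\set{x\ge1}{\alpha_x=a}$, for $a\in\Sigma$,
are obtained from $S_1,\ldots,S_r$ by definable operations.

Take a deterministic Turing machine with one tape, whose squares are numbered by $\N$.
Initially, square $0$ holds an end-marker and the head, and square $x\ge1$ holds $\alpha_x$.
For $u=0,1,2,\ldots$ in turn, the machine searches for $v$ satisfying $\varphi$,
and passes through a special state whenever it succeeds.
It never halts and never leaves the tape.
The relation holds if and only if the special state is visited infinitely often.

Let $\Delta$ consist of the tape symbols and of the pairs of a tape symbol and a state.
Let $c_t\colon\N\to\Delta$ be the configuration at time $t$.
There is a local rule $g$ with
\[
 c_{t+1}(x)=g\big(c_t(x-1),\,c_t(x),\,c_t(x+1)\big).
\]
A neighbour that does not hold the head has no influence on this value.
So $g$ can be extended to accept a dummy symbol $\#$ in place of such a neighbour,
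or of the missing left neighbour of square $0$.
Up to time $t$, the head stays in the squares $x\le t$.
In particular, $c_t(x)=\alpha_x$ for $x\ge4^t$.

Put $Y_\#=\overline{G}$ and $I_d=\emptyset$ for $d\in\Delta\setminus\Sigma$.
Let $O_d=\{\cell00\}$ for $d=c_0(0)$, and $O_d=\emptyset$ otherwise.
Consider the following equations in unknowns $Y_d$, for $d\in\Delta$:
\begin{equation}\label{eq:machine}
 Y_d=O_d\ \cup\ \In(I_d)\ \cup
 \bigcup_{g(a,b,c)=d}\Up\big((Y_a+1)\cap Y_b\cap(Y_c-1)\big),
\end{equation}
where $a,c\in\Delta\cup\{\#\}$ and $b\in\Delta$.
They are definable by Lemmas~\ref{lem:basic}, \ref{lem:intervals} and~\ref{lem:moving},
and they imply $Y_d\subseteq G$.

The three terms of \eqref{eq:machine} govern three disjoint kinds of cells, which together make up $G$.
These are the cell $\cell00$, the cells $\cell{x}{t}$ with $x\ge4^t$,
and the cells $\cell{x}{t+1}$ with $x<4^{t+1}$.
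The first two kinds receive their correct symbols directly.
A cell $\cell{x}{t+1}$ of the third kind receives the value of $g$
on the symbols at $\cell{x}{t}-1$, $\cell{x}{t}$ and $\cell{x}{t}+1$.
The outer two numbers are the neighbouring cells of row $t$, except at the ends of the row.
There they lie in $Y_\#$, and the corresponding square is missing or does not hold the head.
By induction on $t$, the equations \eqref{eq:machine} have the unique solution
$Y_d=\set{\cell{x}{t}\in G}{c_t(x)=d}$.

Each row has exactly one cell holding the head.
It remains to require that the union of the sets $Y_d$, over all $d$ containing the special state,
is an infinite subset of $\N$.
\end{proof}

\section{Reduction to a single equation}\label{sec:single}

A covering system is first turned into bounds on one set and on its sumset.

\begin{lemma}[One unknown]\label{lem:one}
Consider a separated covering system in $X_1,\ldots,X_m$, and let $q=5^{m+1}$.
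There are a finite set $\Phi$, with no element congruent to any of $5^1,\ldots,5^m$ modulo $q$,
and nearly periodic sets $A\subseteq B$ and $E\subsetneq F$, such that the solutions of
\begin{equation}\label{eq:sandwich}
   A\subseteq Y\subseteq B,\qquad E\subseteq Y+Y\subseteq F
\end{equation}
are exactly the sets
\begin{equation}\label{eq:Y}
   Y=\Phi\cup\bigcup_{i=1}^m\tau^q_{5^i}(X_i),
\end{equation}
where $(X_1,\ldots,X_m)$ is a solution of the system.
\end{lemma}

\begin{proof}
For each condition $\gamma$ of type (c), with sum $X_i+X_j$,
and for each further unknown $X_l$ in it, put the number $s_{\gamma,l}=5^i+5^j-5^l$ into $\Phi$.
Call these numbers and the numbers $5^1,\ldots,5^m$ \emph{labels}.
A label, or a sum of two labels, has the form $\sum_{n=1}^m a_n5^n$ with $|a_n|\le2$.
Such expansions are unique, and their absolute values are less than $q/2$.
So two of them are congruent modulo $q$ only if their coefficients agree.
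In particular, the labels are pairwise incongruent.

Let $\gamma$ be a condition of type (b) or (c), with sum $X_i+X_j$.
Suppose that $5^i+5^j$ is a sum of two labels, one of which is $s_{\gamma',l}$.
The other label must cancel the coefficient $-1$ at $5^l$.
If it is $5^l$, then $\gamma'$ and $\gamma$ share $X_i$ and $X_j$, and so $\gamma'=\gamma$.
If it is $s_{\gamma'',l'}$, then $X_l$ is a summand in $\gamma''$,
and symmetrically $X_{l'}$ is a summand in $\gamma'$.
As $X_l$ is not a summand in $\gamma'$, this gives $\gamma'\ne\gamma''$ and $l\ne l'$.
Then two different conditions share two unknowns, which is impossible.

Thus the only representations of $5^i+5^j$ are $5^i+5^j$ itself and $s_{\gamma,l}+5^l$.
For $Y$ of the form \eqref{eq:Y}, the track $5^i+5^j$ of $Y+Y$ modulo $q$
is therefore $X_i+X_j$ if $\gamma$ is of type (b),
and is the left-hand side of $\gamma$ if $\gamma$ is of type (c).
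Now let
\begin{align*}
 A&=\Phi\cup\set{qc+5^i}{X_i=\{c\}\text{ is a condition}},\\
 B&=A\cup\textstyle\bigcup\set{\tau^q_{5^i}(\Z)}{X_i\text{ occurs in no condition of type (a)}},\\
 E&=\textstyle\bigcup\set{\tau^q_{5^i+5^j}(\Z)}{X_i+X_j\text{ occurs in a condition of type (c)}},\\
 F&=\Z\setminus\set{5^i+5^j}{0\notin X_i+X_j\text{ is a condition}}.
\end{align*}
The bounds on $Y$ say that $Y$ has the form \eqref{eq:Y} and that the conditions of type (a) hold.
The bounds on $Y+Y$ then express the conditions of types (c) and (b).
Different conditions have different sums, so $E\subseteq F$. Finally, $1\in F\setminus E$.
\end{proof}

An equation $kX=C$ prescribes all tracks of $kX$.
The next lemma makes it possible to prescribe only some of them.
It is a periodic version of the skeleton construction in \cite{AFSW}.

\begin{lemma}[Masking unwanted tracks]\label{lem:masking}
Let $k\ge2$, let $V\subset\N$ be finite, and let $W\subseteq kV$, with $0\in V$ and $0\in W$.
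There are integers $N\ge 1$ and $p>N\max(kV)$, and periodic sets $H,H'$,
where $H$ has no element congruent modulo $p$ to any $Nv$ with $v\in V$,
that have the following property.
For all non-empty sets $K_w$, $w\in W$, with $K_0=\{0\}$, the solutions of
\begin{equation}\label{eq:masked}
   kX=H'\cup\bigcup_{w\in W}\tau^p_{Nw}(K_w)
\end{equation}
are exactly the sets $X=H\cup\bigcup_{v\in V}\tau^p_{Nv}(Y_v)$,
where the sets $Y_v$ are non-empty and
\begin{equation}\label{eq:partial}
   \bigcup_{\substack{v_1,\ldots,v_k\in V\\ v_1+\ldots+v_k=w}}(Y_{v_1}+\ldots+Y_{v_k})=K_w
   \qquad\text{for all }w\in W.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The masks.}
Let $U=kV\setminus W$; its elements are positive.
For $u\in U$ and $1\le j<k$, choose pairwise distinct powers $\varepsilon_{u,j}$ of $2k+1$,
and put $\varepsilon_{u,k}=-\sum_{j<k}\varepsilon_{u,j}$.
Take $N_0\ge1$ greater than all the numbers $2k|\varepsilon_{u,j}|$, and let
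\[
   N=kN_0,\qquad g_{u,j}=N_0u+\varepsilon_{u,j}\quad(u\in U,\ 1\le j\le k).
\]
The \emph{masks} $g_{u,j}$ are positive, and $g_{u,1}+\ldots+g_{u,k}=Nu$.
Write $V'=\set{Nv}{v\in V}$ and $W'=\set{Nw}{w\in W}$.

Suppose that two sums are equal, each having at most $k$ terms that are masks or elements of $V'$.
Let $\delta_{u,j}$ be the number of occurrences of $g_{u,j}$ in the first sum minus that in the second.
Then $\sum\delta_{u,j}\varepsilon_{u,j}$ is divisible by $N_0$
and has absolute value less than $N_0$. Therefore
\[
   \sum_{u\in U}\sum_{j<k}(\delta_{u,j}-\delta_{u,k})\,\varepsilon_{u,j}=0 .
\]
The coefficients are at most $2k$ in absolute value, so they all vanish.
That is, $\delta_{u,1}=\ldots=\delta_{u,k}$ for each $u$.
Since $k\ge2$, this has three consequences.
\begin{enumerate}
\item[(i)] The masks are pairwise distinct and lie outside $V'$.
\item[(ii)] The only $k$-term sum equal to $g_{u,j}$ is $g_{u,j}+0+\ldots+0$.
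Indeed, comparing the sum with the single term $g_{u,j}$ gives
$\delta_{u,j}=\delta_{u,j'}\ge0$ for $j'\ne j$.
So $g_{u,j}$ occurs in the sum, and the other terms are non-negative.
\item[(iii)] A $k$-term sum equal to $Nw\in W'$ contains no mask.
Indeed, $Nw$ is also a $k$-term sum without masks.
So a sum containing one mask $g_{u,j}$ contains all of $g_{u,1},\ldots,g_{u,k}$,
and equals $Nu\notin W'$.
\end{enumerate}
Let $R'$ consist of $V'$ and the masks, let $L=k\max R'+1$, and let $R=R'\cup\{L\}$.
Choose $p>(k^2+k)L$ coprime to $k$, and put
\[
   H=\bigcup_{r\in R\setminus V'}\tau^p_r(\Z),\qquad
   H'=\bigcup_{s\in kR\setminus W'}\tau^p_s(\Z).
\]

\emph{The residues of a solution.}
Let $X$ satisfy \eqref{eq:masked}.
The residues of $kX$ modulo $p$ are exactly the elements of $kR$, which lie between $0$ and $kL$.
A translate of $X$ is contained in $kX$,
so the residues of $X$ have a set of representatives $T$ of diameter at most $kL$.
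The sets $kT$ and $kR$ have the same residues, and their diameters add up to less than $p$.
Hence the difference between an element of $kT$ and the congruent element of $kR$
is always the same multiple of $p$, that is, $kT=kR+jp$ for some $j$.
Then $k\min T=jp$, and so $p$ divides $\min T$.
After translating $T$ by a multiple of $p$, one has $\min T=0$ and $kT=kR$, and hence $\max T=L$.

A $k$-term sum of elements of $R$ with at least two terms in $R'$ is less than $(k-1)L$.
For $r\in T$, the number $r+(k-1)L$ lies in $kT=kR$.
So it is a sum of $k-1$ terms $L$ and one element of $R$, which gives $r\in R$.
Thus $T\subseteq R$.
For $r\in R$, the same argument applied to $r+(k-1)L\in kT$ gives $r\in T$.
So $T=R$.

\emph{The tracks.}
It remains to see which of the sets $X=\bigcup_{r\in R}\tau^p_r(Z_r)$, with all $Z_r$ non-empty, are solutions.
For $s\in kR$, the track $s$ of $kX$ is the union of the sums $Z_{r_1}+\ldots+Z_{r_k}$
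over $r_1+\ldots+r_k=s$. All other tracks are empty.
By (iii), and since $L>\max W'$, the tracks $s\in W'$ are correct
if and only if the sets $Y_v=Z_{Nv}$ satisfy \eqref{eq:partial}.

Let $X$ be a solution. Then $kZ_0=\{0\}$, so $Z_0=\{0\}$.
Each $r\in R\setminus V'$ has only the representation $r+0+\ldots+0$,
by (ii) and by the choice of $L$.
In particular $r\notin W'$, and so $Z_r$, being the track $r$ of $kX$, equals $\Z$.
Thus $X$ has the stated form.

Conversely, let $Z_r=\Z$ for all $r\in R\setminus V'$.
Every $s\in kR\setminus W'$ has a representation with a term outside $V'$.
If $s=Nu$ with $u\in U$, the masks provide one, and otherwise any representation will do.
As all $Z_r$ are non-empty, the track $s$ of $kX$ is $\Z$, as required.
\end{proof}

\begin{lemma}[One equation]\label{lem:single}
For each $k\ge2$, there are integers $N\ge1$ and $p>17N$ and periodic sets $H,H'$
with the following property.
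Let $\emptyset\ne A\subsetneq B$ and $E\subsetneq F$.
Then $X\mapsto\set{n}{pn+8N\in X}$ is a bijection from the solutions of
\begin{equation}\label{eq:single}
 kX=H'\cup\{0,6N,9N\}\cup\tau^p_{7N}(F\setminus E)\cup\tau^p_{11N}(B\setminus A)
     \cup\tau^p_{16N}(F)\cup\tau^p_{17N}(B)
\end{equation}
onto the solutions of \eqref{eq:sandwich}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:masking} to $V=\{0,6,7,8,9,11\}$ and $W=\{0,6,7,9,11,16,17\}$, with
\[
 K_0=K_6=K_9=\{0\},\quad K_7=F\setminus E,\quad K_{11}=B\setminus A,\quad K_{16}=F,\quad K_{17}=B.
\]
Two non-zero elements of $V$ add up to at least 12, and three to at least 18.
So the equations \eqref{eq:partial} for $w\le11$ say that $Y_w=K_w$.
Apart from zero terms, the only representations of the other two numbers are
$16=8+8=7+9$ and $17=8+9=6+11$.
With $Y=Y_8$, the two remaining equations are therefore
\[
   (Y+Y)\cup(F\setminus E)=F,\qquad Y\cup(B\setminus A)=B .
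\]
They are equivalent to \eqref{eq:sandwich}, and they imply $Y\ne\emptyset$.
\end{proof}

Number the binary $\Pi^0_2$ relations in the usual way:
$(S,T)\in\rho_e$ if and only if the $e$-th machine, with oracles $S,T\subseteq\Z$, halts on every input.

\begin{theorem}\label{thm:universal}
For each $k\ge2$, there are a nearly periodic set $C$ and integers $p\ge1$, $r$ and $d$,
such that, for every $e\in\N$, the map
\[
   X\mapsto\big(\set{n}{pn\in X},\ \set{n}{pn+r\in X}\big)
\]
is a bijection from the solutions of $kX=C\cup\{pe+d\}$ onto $\rho_e$.
\end{theorem}

\begin{proof}
The relation ``$(X_1,X_2)\in\rho_e$ for all $e\in X_3\cap\N$'' is $\Pi^0_2$.
By Theorem~\ref{thm:pi2} and Lemma~\ref{lem:separated}, it is defined by a separated covering system,
in which $X_1,X_2,X_3$ occur in no condition of type (a).
Add the condition $X_3=\{e\}$.
The system stays separated, and it now defines $\rho_e$.

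Apply Lemma~\ref{lem:one}.
The set $A$ contains $qe+5^3$, and $B\setminus A$ contains $\tau^q_5(\Z)$,
so both are non-empty.
The sets $E$, $F$ and $B\setminus A$ do not depend on $e$,
and $B$ depends on $e$ only through the element $qe+5^3$.

Now apply Lemma~\ref{lem:single}, and call its modulus $p_0$.
The right-hand side of \eqref{eq:single} is $C'\cup\{p_0(qe+125)+17N\}$,
where $C'$ is nearly periodic and independent of $e$.
The solutions $X$ correspond bijectively to the pairs $(X_1,X_2)\in\rho_e$, by
\[
   X_i=\set{n}{p_0(qn+5^i)+8N\in X}\qquad(i=1,2).
\]
Finally, translate the unknown by $-a$, where $a=5p_0+8N$.
This gives the statement with $p=p_0q$, $C=C'-ka$, $r=20p_0$ and $d=125p_0+17N-ka$.
\end{proof}

\section{Encoding hyper-arithmetical sets}\label{sec:HA}

The hyper-arithmetical sets are those in $\Delta^1_1=\Sigma^1_1\cap\Pi^1_1$.
If a system with arithmetical operations and constants has a unique solution,
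then its components are hyper-arithmetical \cite[Lemma~2]{JO10}.
For the converse, one classical fact is needed.

\begin{proposition}[see {\cite[Sec.~II.4]{Sacks}}]\label{prop:singleton}
Every hyper-arithmetical set is Turing reducible to a set $T\subseteq\N$
that is the only set with a certain $\Pi^0_2$ property.
\end{proposition}

\begin{theorem}\label{thm:main}
For each $k\ge2$, and in particular for the sum $X+X$,
there are a nearly periodic set $C\subseteq\Z$ and a number $p\ge1$ with the following property.
A set $S\subseteq\Z$ is hyper-arithmetical if and only if, for some $m\in\Z$, the equation
\[
   \underbrace{X+\ldots+X}_{k}=C\cup\{m\}
\]
has a unique solution $X\subseteq\Z$, and $S=\set{n}{pn\in X}$.
\end{theorem}

\begin{proof}
Take $C$, $p$ and $d$ from Theorem~\ref{thm:universal}.
A unique solution is hyper-arithmetical, and so are its tracks.
Conversely, let $S$ be hyper-arithmetical.
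Take $T$ as in Proposition~\ref{prop:singleton}, and a machine that decides $S$ with oracle $T$.
Consider the following condition on a pair $(S',T')$:
the set $T'$ has the property defining $T$,
and for every $n$ the machine with oracle $T'$ halts on $n$ and correctly tells whether $n\in S'$.
This condition is $\Pi^0_2$, and only $(S,T)$ satisfies it.
So $\rho_e=\{(S,T)\}$ for some $e$, and $m=pe+d$ is as required.
\end{proof}

If union is allowed, the same proof gives a uniform version of \cite[Thm.~2]{JO10}, with no encoding.
A condition of type (b) is the equation $(X_i+X_j)\cup D=D$ with $D=\Z\setminus\{0\}$.
So the covering system in the proof of Theorem~\ref{thm:universal}
is one fixed system with union, addition and constant right-hand sides.
As its singleton constant $\{e\}$ varies,
every hyper-arithmetical set occurs as the first component of a unique solution.

For the equation $kX=C$, some encoding is unavoidable.
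The sets $\{0,1,3,4\}$ and $\{0,1,2,3,4\}$ have the same $k$-fold sum for each $k\ge2$,
so neither of them is ever a unique solution.
The form of the equation cannot be simplified much further either.
The first two cases below are standard, and are included for comparison.

\begin{proposition}\label{prop:limits}
Let $k\ge2$, and let all constants be ultimately periodic.
In each of the following cases, a unique solution is ultimately periodic:
\begin{enumerate}
\item a system with union and addition, in which every sum has a constant operand;
\item the equation $kX=C$, where $C$ is bounded from below or from above;
\item the equation $kX=P\cup\Phi$, where $P$ is periodic and $\Phi$ is finite;
\item the equation $kX=P\setminus\Phi$, where $P$ is periodic and $\Phi$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Split each unknown into its non-negative and its negative part.
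The system then becomes a formula of the monadic second-order theory of $(\N,<)$.
By B\"uchi's theorem \cite{Buchi}, such a formula, if satisfiable, is satisfied by ultimately periodic sets.

In the other cases, let $X$ be a non-empty solution.

2. This is Conway's argument \cite{Conway}.
After a reflection and a translation, $\min X=\min C=0$.
Let $C$ have period $p$ from $d$ on.
Call $x,y\in\N$ equivalent if $x=y$, or if $x,y\ge d$ and $x\equiv y\pmod p$.
This equivalence respects addition, and $C$ is a union of its classes.
So the union of the classes that meet $X$ is an ultimately periodic solution.

3. Let $p$ be a period of $P$. Every infinite track of $P\cup\Phi$ modulo $p$ is $\Z$.
A sum involving an infinite track of $X$ is infinite, and so it falls into such a track.
Hence replacing all infinite tracks of $X$ by $\Z$ gives a nearly periodic solution.

4. Let $p$ be a period of $P$, and let $x_0\in X$.
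A solution $Y$ with $x_0\notin Y$ is built in stages, starting from the empty set.
At each stage, take the next element $c$ of $P\setminus\Phi$,
and write $c=x_1+\ldots+x_k$ with $x_i\in X$.
Add to $Y$ the numbers $x_i+pz_i$, where $z_1+\ldots+z_k=0$.
Consider a $k$-term sum that uses the $i$-th new number $\mu_i$ times.
If $\mu_1=\ldots=\mu_k$, then it is an old sum or equals $c$.
Otherwise it is a non-constant affine function of $(z_1,\ldots,z_{k-1})$, as is each new number.
So the $z_i$ can be chosen so that $x_0$ stays outside $Y$ and $kY$ stays disjoint from $\Phi$.
All residues of $Y$ modulo $p$ occur in $X$, hence $kY\subseteq P$.
In the limit, $kY=P\setminus\Phi$. Thus a non-empty solution is never unique.
\end{proof}

So a sum of two non-constant sets is necessary in Theorem~\ref{thm:main}.
The constant must be unbounded in both directions,
and it must be obtained from a periodic set by both adding and removing elements.

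\section{Complexity of decision problems}\label{sec:decision}

For systems over sets of integers, solution existence is $\Sigma^1_1$-complete \cite[Thm.~4]{JO10}.
Solution uniqueness was shown there to be $\Pi^1_1$-hard and to lie in $\Delta^1_2$ \cite[Thm.~5]{JO10}.
Both lower bounds hold already for the equation of Theorem~\ref{thm:main},
and the gap for uniqueness is closed by a standard use of a theorem of Kleene.

\begin{proposition}[{\cite[Thm.~16-XX]{Rogers}}]\label{prop:trees}
Given a Turing machine recognizing a tree of finite sequences of natural numbers,
it is $\Pi^1_1$-complete to decide whether the tree has no infinite path.
\end{proposition}

\begin{proposition}[Kleene, see {\cite[4D.3]{Moschovakis}}]\label{prop:kleene}
If $\varphi(n,X)$ is a $\Pi^1_1$ relation,
then so is the relation ``$\varphi(n,X)$ holds for some hyper-arithmetical set $X$''.
\end{proposition}

\begin{theorem}\label{thm:decision}
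Let $k\ge2$, and let $C$ be the set from Theorem~\ref{thm:universal}.
Given $m\in\Z$, it is $\Sigma^1_1$-complete to decide whether $kX=C\cup\{m\}$ has a solution,
and $\Pi^1_1$-complete to decide whether it has a unique solution.
Uniqueness is also $\Pi^1_1$-complete for arbitrary systems over sets of integers
with addition and ultimately periodic constants, with or without union.
\end{theorem}

\begin{proof}
Being a solution is an arithmetical property, uniformly in the system.
So existence is in $\Sigma^1_1$, and having at most one solution is in $\Pi^1_1$.
A system has a unique solution if and only if
it has at most one solution and it has a hyper-arithmetical solution.
The latter condition is $\Pi^1_1$ by Proposition~\ref{prop:kleene}.

For the lower bounds, take a tree as in Proposition~\ref{prop:trees}.
Code functions $\N\to\N$ by their graphs, as subsets of $\N$, using a recursive pairing function.
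Consider the pairs $(\emptyset,T)$, where $T$ is the graph of a total function
all of whose finite prefixes are in the tree.
They form a $\Pi^0_2$ relation $\rho_e$, and $e$ is computable from the machine.
By Theorem~\ref{thm:universal}, the equation for $m=pe+d$ has a solution
if and only if the tree has an infinite path.
Adding the pair $(\emptyset,\emptyset)$ gives another $\Pi^0_2$ relation $\rho_{e'}$, with $e'$ computable.
The equation for $m=pe'+d$ has a unique solution if and only if the tree has no infinite path.
\end{proof}

Ultimately periodic sets are rational subsets of $\Z$.
In a free group, all $k$-th roots of powers of a generator are again powers of that generator.
So the same lower bounds hold for the equation $X^k=R$
over subsets of any non-trivial finitely generated free group, with $R$ a rational subset.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
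\hline
 & Unique solutions & Existence & Uniqueness\\
\hline
systems over $2^\N$ with $+$
 & encodings of $\Delta^0_1$ \cite{JO16}
 & $\Pi^0_1$-complete \cite{JO16}
 & $\Pi^0_2$-complete \cite{JO16}\\
systems over $2^\Z$ with $+,\cup$
 & $\Delta^1_1$ \cite{JO10}
 & $\Sigma^1_1$-complete \cite{JO10}
 & $\Pi^1_1$-complete\\
systems over $2^\Z$ with $+$
 & encodings of $\Delta^1_1$ \cite{JO10}
 & $\Sigma^1_1$-complete \cite{JO10}
 & $\Pi^1_1$-complete\\
\hline
$X+X=C$ over $2^\Z$
 & encodings of $\Delta^1_1$
 & $\Sigma^1_1$-complete
 & $\Pi^1_1$-complete\\
\hline
\end{tabular}
\caption{Systems and the single equation compared. Entries without a reference are proved above.}
\label{tab:summary}
\end{table}

Table~\ref{tab:summary} compares these results with the earlier ones.
Two numbers in Theorem~\ref{thm:main} have not been optimized:
the modulus $p$, and the number of elements in which $C$ differs from a periodic set.
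Their least possible values are not determined here.

\end{document}
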